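\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ori}{\mathfrak{o}}
\newcommand{\SW}{\operatorname{SW}}

\title[Contractible orbits and reflections]{Contractible orbits and reflections of\\ four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kotschick's theorem that the orbits of a smooth free circle action on a closed symplectic four-manifold are never contractible. Contractible orbits produce a connected summand $S^1\times S^3$, and a reflection of this summand changes the sign of the Seiberg--Witten invariants. No gluing or vanishing theorem for these invariants is needed.
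\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with a question of McDuff and Salamon~\cite{MS}:
\begin{problem}
Can the circle act freely and symplectically on a closed symplectic manifold in such a way that the orbits are null-homotopic?
\end{problem}
Kotschick~\cite{K} showed that it can in all even dimensions from six on. In dimension four he ruled out such actions, whether or not they preserve the symplectic form:
\begin{thm}[Kotschick]\label{t:main}
If the circle acts smoothly and freely on a closed symplectic four-manifold, then its orbits are not contractible.
\end{thm}

The earlier proofs known to us combine Taubes's non-vanishing theorem~\cite{T} with a second analytic result, a vanishing theorem for Seiberg--Witten invariants. Kotschick uses the prime decomposition of the orbit space, the realization of free group automorphisms by diffeomorphisms, and the identification of a certain fiber sum, to find two summands $S^2\times S^2$ in a finite cover. He then applies the vanishing theorem for connected sums. Bowden~\cite{B} uses the residual finiteness of three-manifold groups, and a vanishing theorem for splittings along $S^2\times S^1$ or for essential spheres. Chen~\cite{C} finds a non-separating sphere in the orbit space by the sphere theorem, and applies Baldridge's formula for the invariants of a circle bundle together with a three-dimensional vanishing theorem. Bowden and Chen obtain stronger conclusions, for example that the orbits have infinite order, which we do not pursue.

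We shall see that the vanishing theorem can be replaced by an explicit diffeomorphism, and that the sphere theorem is the only substantial result needed about three-manifolds. In Section~\ref{s:split} we show by cutting and pasting that the four-manifold has a summand $S^1\times S^3$. In Section~\ref{s:reflect} we reflect both factors of this summand. This fixes all $\mathrm{Spin}^c$ structures and reverses the homology orientation, which is incompatible with Taubes's theorem.

Several ingredients have precedents. The embedded sphere of Lemma~\ref{l:sphere} is found by other means in the proof of Proposition~1 of~\cite{K}. Our proof uses the standard innermost disk argument, and tubing as in Meeks and Patrusky~\cite{MP}. That a symplectic four-manifold has no summand $S^1\times S^3$ also follows from the work of Kotschick, Morgan and Taubes~\cite{KMT}, which rests on the connected sum theorem and is the source of the idea of passing to a cover. Playing the sign of a gauge-theoretic invariant against a diffeomorphism goes back to Donaldson's work on the $K3$ surface~\cite{D}, and the analogous pair of reflections of $S^2\times S^2$ is familiar from families Seiberg--Witten theory, cf.~\cite{BK}. Lemma~\ref{l:reflect} may therefore be known to experts. Our contribution is to reduce Theorem~\ref{t:main} to it.

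Throughout, manifolds and embeddings are smooth. There is no loss of generality in taking the ambient manifolds to be connected.

\section{Circle bundles with contractible fibers}\label{s:split}

We use the sphere theorem of Papakyriakopoulos and Whitehead in its usual form~\cite[Theorem~4.3]{H}: {\it if $M$ is an orientable three-manifold and $N$ is a proper $\pi_1(M)$-invariant subgroup of $\pi_2(M)$, then there is an embedded two-sphere whose homotopy class is not in $N$.}

\begin{lem}\label{l:sphere}
Let $M$ be a closed oriented three-manifold. If $e\in H^2(M;\Z)$ takes the value $1$ on some spherical homology class, then $e(S)=1$ for some embedded oriented two-sphere $S\subset M$.
\end{lem}
\begin{proof}
Call a finite disjoint union of embedded oriented two-spheres a {\it system}. The classes of systems form a subgroup of $H_2(M;\Z)$, because two transverse systems $\Sigma$ and $\Sigma'$ can be made disjoint without changing their classes. Indeed, an intersection circle that is innermost on $\Sigma$ bounds a disk in $\Sigma$ whose interior misses $\Sigma'$. Surgery on $\Sigma'$ along this disk gives a homologous system with one intersection circle fewer. The preimage of this subgroup in $\pi_2(M)$ is $\pi_1(M)$-invariant and contains all embedded spheres, so by the sphere theorem it is all of $\pi_2(M)$. Hence some system $\Sigma$ satisfies $e(\Sigma)=1$.

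Choose such a $\Sigma$ with the least possible number $k$ of spheres, and cut $M$ open along it. Suppose that one of the resulting pieces had two boundary spheres both co-oriented inwards, or both outwards. These would come from distinct spheres of $\Sigma$, and a tube inside the piece would join them into one oriented sphere without changing $[\Sigma]$, contrary to minimality. So every piece has at most one boundary sphere of each kind, and therefore any two spheres of $\Sigma$ bordering the same piece are homologous. Since $M$ is connected, all spheres of $\Sigma$ are homologous. If $S$ is one of them, then $k\cdot e(S)=1$, and so $e(S)=1$.
\end{proof}

\begin{prop}\label{p:split}
If a closed oriented four-manifold $X$ has a free circle action with contractible orbits, then $X$ is diffeomorphic to $Y\#(S^1\times S^3)$ for some closed oriented $Y$.
\end{prop}
\begin{proof}
The orbit map $\pi\colon X\to M$ is a principal circle bundle over a closed oriented three-manifold. In the exact sequence
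$$
\pi_2(M)\longrightarrow\pi_1(S^1)=\Z\longrightarrow\pi_1(X)
$$
the first map is evaluation of the Euler class $e$, and the second is trivial by assumption. Lemma~\ref{l:sphere} thus gives an embedded sphere $S$ with $e(S)=1$. Over $S$ the bundle is the Hopf fibration, so $\pi^{-1}(S)$ is a three-sphere. As $S$ is not null-homologous, it does not separate $M$, and hence $\pi^{-1}(S)$ does not separate $X$. Take an embedded circle crossing $\pi^{-1}(S)$ transversely in a single point. Since $X$ is orientable, a regular neighbourhood of the union of this circle with $\pi^{-1}(S)$ is $S^1\times S^3$ with an open ball removed.
\end{proof}

\section{Reflecting a connected summand}\label{s:reflect}

A {\it homology orientation} of a closed oriented four-manifold $Z$ is an orientation of $H^1(Z;\R)\oplus H^+$, where $H^+\subset H^2(Z;\R)$ is a maximal positive-definite subspace for the intersection form. The choice of $H^+$ is immaterial.

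\begin{lem}\label{l:reflect}
For every closed oriented four-manifold $Y$, the manifold $Z=Y\#(S^1\times S^3)$ has an orientation-preserving diffeomorphism $f$ which fixes every $\mathrm{Spin}^c$ structure up to isomorphism and reverses the homology orientations.
\end{lem}
\begin{proof}
Reflect both factors of $S^1\times S^3\subset\C\times\R^4$:
$$
(z;x_1,x_2,x_3,x_4)\longmapsto(\bar z;-x_1,x_2,x_3,x_4) \ .
$$
This map preserves the orientation, so after an isotopy it is the identity near the ball used to form the connected sum. Define $f$ by extending it as the identity over the punctured summand $Y_0=Y\setminus B^4$.

As $H^2(S^1\times S^3;\Z)=0$, the restriction $H^2(Z;\Z)\to H^2(Y_0;\Z)$ is injective by Mayer--Vietoris. Since $f$ is the identity on $Y_0$, it acts trivially on $H^2(Z;\Z)$, and hence on $H^+$. Likewise, for any $\mathrm{Spin}^c$ structure $\s$ the difference class $f^*\s-\s\in H^2(Z;\Z)$ vanishes on $Y_0$, so that $f^*\s\cong\s$. Finally, $f$ acts on $H^1(Z;\R)=H^1(Y;\R)\oplus\R$ as $\mathrm{Id}\oplus(-1)$, and therefore reverses the homology orientations.
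\end{proof}

If $b_2^+(Z)>1$, then a $\mathrm{Spin}^c$ structure $\s$ and a homology orientation $\ori$ determine the Seiberg--Witten invariant $\SW(\s,\ori)\in\Z$. By its construction~\cite[Chapter~6]{Mo}, it satisfies
\begin{equation}\label{e:formal}
\SW(f^*\s,f^*\ori)=\SW(\s,\ori)\qquad\textrm{and}\qquad\SW(\s,-\ori)=-\SW(\s,\ori)
\end{equation}
for all orientation-preserving diffeomorphisms $f$ of $Z$. Taubes's theorem~\cite{T} states that {\it if $Z$ is a closed symplectic four-manifold with $b_2^+(Z)>1$, then $\SW(\s,\ori)=\pm1$ for its canonical $\mathrm{Spin}^c$ structure $\s$.}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $(X,\omega)$ has a free circle action with contractible orbits, and orient $X$ by $\omega^2$. By Proposition~\ref{p:split} we have $X=Y\#(S^1\times S^3)$, and $b_2^+(Y)=b_2^+(X)\geq1$ because $[\omega]^2>0$. The connected double cover of $S^1\times S^3$ induces a double cover
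$$
Z=(Y\# Y)\#(S^1\times S^3)
$$
of $X$, which is symplectic and has $b_2^+(Z)\geq2$. Let $\s$ be its canonical $\mathrm{Spin}^c$ structure. Applying~\eqref{e:formal} to the diffeomorphism $f$ of $Z$ given by Lemma~\ref{l:reflect}, we find
$$
\SW(\s,\ori)=\SW(f^*\s,f^*\ori)=\SW(\s,-\ori)=-\SW(\s,\ori) \ .
$$
Thus $\SW(\s,\ori)=0$, contradicting Taubes's theorem.
\end{proof}

\end{document}
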